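\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\LL}{\mathcal{L}}

\numberwithin{equation}{section}

\begin{document}

\title{The growth constant of longest convex chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_n$ be the length of the longest convex chain among $n$
independent uniform points of a triangle. Ambrus and B\'ar\'any proved
that $n^{-1/3}\E L_n$ tends to a constant $\al$ between $1.577$ and
$3.425$, and conjectured that $\al=3$. We show that $2.71<\al<3.28$,
and that $\E L_n=\al n^{1/3}+O(n^{1/6}\sqrt{\log n})$. The conjecture
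itself remains open.
\end{abstract}

\maketitle

\section{Introduction and results}\label{intro}

Fix a triangle $T$ with vertices $p_0,p_1,p_2$. A finite set
$Y\subset T\setminus\{p_0,p_2\}$ is called a {\sl convex chain} from
$p_0$ to $p_2$ when each point of $Y\cup\{p_0,p_2\}$ is a vertex of
the convex hull of this set. We write $L_n$ for the largest size of a
convex chain contained in a sample of $n$ independent uniform points
from $T$. By affine invariance its distribution does not depend on $T$.

Ambrus and B\'ar\'any \cite{AB} proved that the limit
\[
\al=\lim_{n\to\infty}\frac{\E L_n}{\sqrt[3]{n}}
\]
exists and satisfies $1.5772\le\al\le\sqrt[3]2\,e=3.4248\dots$. Their
lower bound counts the vertices of a random convex hull, and their
upper bound is a first moment estimate. On the basis of simulations
they conjectured that $\al=3$. We know of no later improvement of
either bound. Our main result improves both.

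\begin{theorem}\label{main}
The constant $\al$ satisfies
\[
2.71<\al\le\frac{3\sqrt[3]{24}}{\log 14}<3.28 .
\]
\end{theorem}

This neither proves nor disproves the conjecture, but it places $\al$
within ten percent of the conjectured value. No computer is needed in
the proof. Our second result supplies the limit theorem with an error
term.

\begin{theorem}\label{rate}
There is a constant $C$ such that for every $n\ge2$
\[
\al\sqrt[3]{n}-C\,n^{1/6}\sqrt{\log n}\;\le\;\E L_n\;\le\;
\al\sqrt[3]{n+1}.
\]
\end{theorem}

The error has the same order as the window in the concentration
theorem of \cite{AB}. So that window can be centred at $\al n^{1/3}$:
the next statement is immediate from Theorem~\ref{rate} and
(\ref{conc}) below.

\begin{corollary}
For every $\gamma>0$ there is a constant $C$ such that for $n\ge2$
\[
\PP\big(|L_n-\al\sqrt[3]n|>C\,n^{1/6}\sqrt{\log n}\,\big)\le n^{-\gamma}.
\]
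\end{corollary}

For the lower bound on $\al$ we find, inside the random point set, a
one-dimensional particle system related to Hammersley's process
(Section~\ref{intervals}). We do not know its stationary
distribution, but monotonicity lets us bound its speed with a trial
distribution instead (Section~\ref{lower}). The upper bound comes from
an exact identity for the places where optimal chains, continued along
their last edge, meet a line (Sections~\ref{geom} and \ref{upper}).
Theorem~\ref{rate} is proved in Section~\ref{conv}.

\section{Preliminaries}\label{prelim}

The letters $c$ and $C$ denote positive constants that may change from
line to line. As shown in \cite[Section~5]{AB}, Talagrand's inequality
\cite{Ta} gives
$\PP(|L_n-m_n|\ge x)\le4\exp\big(-x^2/(4m_n+4x)\big)$, where $m_n$ is
the median of $L_n$. Since $m_n\le2\E L_n=O(n^{1/3})$, integration
yields $|\E L_n-m_n|=O(n^{1/6})$. Hence for all $n\ge1$ and $x>0$
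\begin{equation}\label{conc}
\PP(|L_n-\E L_n|\ge x)\le C\exp\left(-\frac{c\,x^2}{n^{1/3}+x}\right).
\end{equation}

Let $L(A)$ stand for $L_N$, where $N$ is a Poisson variable of mean
$A$, independent of the points. The variables $L_n$ increase
stochastically with $n$. So (\ref{conc}) and the Chernoff bounds for
$N$ imply that, for fixed $\be>0$ and $k\to\infty$,
\begin{equation}\label{poisson}
\PP\big(L(k^3/\be^3)\ge k\big)\;
\begin{cases}
\le Ce^{-ck}&\mbox{if }\be>\al,\\
\to1&\mbox{if }\be<\al.
\end{cases}
\end{equation}
Here $c$ and $C$ depend on $\be$.

Throughout, $\Pi$ is a Poisson process of intensity $\la$ in the
$(t,y)$-plane, and $t_q$ is the abscissa of the point $q$. Events of
probability zero, such as collinearities, are ignored. We use Mecke's
formula \cite[Theorem~4.1]{LP}: for measurable $\psi\ge0$,
\[
\E\sum_{p\in\Pi}\psi(p,\Pi\setminus\{p\})=\la\int\E\,\psi(p,\Pi)\,dp .
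\]

A {\sl flag} is a pair $f=(q_0,s_0)$ consisting of a point and a
slope. A {\sl $k$-chain from $f$} is a sequence $q_1,\dots,q_k\in\Pi$
such that $t_{q_0}<t_{q_1}<\dots<t_{q_k}$ and the slopes $s_i$ of the
segments $q_{i-1}q_i$ satisfy $s_0<s_1<\dots<s_k$. We allow $k=0$. We
call $s_k$ the {\sl last slope} of the chain. The {\sl ray} of the
chain is the half-line of slope $s_k$ going to the right from $q_k$.

Unless another flag is named, chains start from the flag $o$ formed by
the origin and the slope $0$. Every flag can be moved to $o$ by a
translation and a shear $(t,y)\mapsto(t,y-s_0t)$, and these maps
preserve the distribution of $\Pi$.

For a point $q$, consider the $k$-chains whose ray passes strictly
below $q$, with $t_{q_k}<t_q$. Let $V_k(q)$ be the least slope of
$q_kq$ over these chains, with $V_k(q)=\infty$ if there is none. The
inequality $V_k(t,y)<v$ is possible only if $t>0$ and $0<y<vt$. In that
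case it says that the triangle with vertices $(0,0)$, $(t-y/v,0)$,
$(t,y)$ contains a convex chain of $k$ points of $\Pi$ from $(0,0)$ to
$(t,y)$. Therefore
\begin{equation}\label{area}
\PP\big(V_k(t,y)<v\big)=\PP\big(L(\la A)\ge k\big),\quad\mbox{where }
A=\frac y2\Big(t-\frac yv\Big)\le\frac{t^2v}8 .
\end{equation}

We also need chains with a free end. For $\la=1$, let $M(t,v)$ be the
largest $k$ for which some $k$-chain has $t_{q_k}\le t$ and last slope
at most $v$.

\begin{lemma}\label{free}
For every $\be>\al$ there are $c,C>0$ such that
$\PP(M(t,v)\ge k)\le Ce^{-ck}$ whenever $t^2v\le(2k/\be)^3$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Choose $\delta>0$ with $\be/(1+\delta)>\al$. Take a $k$-chain as in
the definition of $M(t,v)$, and continue it from $q_k$ with slope $v$
up to abscissa $t$. We arrive at a height $y\in[0,tv]$. Pick an
integer multiple $y'$ of $\delta^2tv/2$ with
$\delta tv<y'-y<(\delta+\delta^2)tv$. Then
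$V_k((1+\delta)t,y')<(1+\delta)v$. The number of possible values of
$y'$ is bounded in terms of $\delta$. For each of them the area in
(\ref{area}) is at most $(1+\delta)^3k^3/\be^3$, so (\ref{poisson})
applies.
\end{proof}

\section{Other models}\label{models}

The constant $\al$ appears in several related problems, and
Theorem~\ref{main} carries over to them. Let $K$ be a planar convex
body of area one, and let $\mathrm A^*(K)$ be the largest affine
perimeter of a convex subset of $K$. By \cite[Theorem~3.1]{AB}, the
largest subset in convex position of $n$ uniform points of $K$ has
expected size $(\al\mathrm A^*(K)/2+o(1))n^{1/3}$. Bates and Sen
\cite{BS} recently treated samples from a triangle with an arbitrary
continuous density. In their theorem the limit is $\al/2$ times the
maximum of a weighted affine length. Higher order versions of convex
chains are studied by Ambrus \cite{Am}.

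If the sample is replaced by the $n$ points of a fine square lattice
that lie in $T$, then the constant is known. B\'ar\'any and Prodromou
\cite{BP} showed that it equals $6/(2\pi)^{2/3}=1.762\dots$. This
number lies between the bounds of \cite{AB}. By Theorem~\ref{main},
random points contain convex chains more than one and a half times as
long as the same number of lattice points do.

For longest increasing subsequences the constant can be found from
Hammersley's particle system \cite{Ha}, because Poisson processes are
stationary for it; see Aldous and Diaconis \cite{AD}, and Cator and
Groeneboom \cite{CG}. Product distributions for the gaps of other
particle systems on the line were examined by Krug and Garc\'\i a
\cite{KG}. The use of a particle system in the next two sections, and
the passage from its speed to the growth constant, follow the pattern
of \cite{Ha,AD,CG}. The new steps are the embedding in
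Lemma~\ref{embed} and the inequality in Lemma~\ref{speed}, which takes
the place of stationarity.

\section{Random intervals}\label{intervals}

Let $\Xi$ be a Poisson process of intensity one on
$\{(r,r',v):r<r',\ v>0\}$. We regard its points as intervals $[r,r']$
arriving at time $v$. A {\sl string} is a sequence of these intervals
in which each one arrives later than its predecessor and lies entirely
to the right of it. Let $M^*(t,v)$ be the largest number of intervals
in a string that lies in $(0,t)$ and has arrived by time $v$.

The intervals drive a system of particles $x_0\le x_1\le x_2\le\dots$
by the following rule:
\begin{equation}\label{rule}
\mbox{if $[r,r']$ arrives and $x_{k-1}<r$, then $x_k$ is replaced by
$\min(x_k,r')$.}
\end{equation}
An arrival moves at most one particle. For $k\ge1$, the particle $x_k$
jumps to $x_{k-1}+y$ at rate $y\,dy$, where $0<y<x_k-x_{k-1}$. The
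rule is monotone: if one configuration is coordinatewise at most
another, this remains so after each arrival.

\begin{lemma}\label{embed}
For all $t,v>0$ and $m\ge1$,
\[
\PP(M^*(t,v)\ge m)\le\PP(M(t,v)\ge m).
\]
\end{lemma}

\begin{proof}[{\bf Proof}]
Start the particles from $(0,t,t,\dots)$ and keep $x_0$ fixed. The
total jump rate is at most $t^2/2$. By induction on the arrivals in
$(0,t)$, the position $x_k(v)$ is the least right endpoint of a string
of $k$ intervals in $(0,t)$ that has arrived by time $v$, and is $t$
if there is no such string. Thus $M^*(t,v)\ge m$ exactly when
$x_m(v)<t$.

We construct a copy of this process from $\Pi$, with $\la=1$, letting
slope play the role of time. Each particle with $x_k<t$ will carry a
point $P_k=(x_k,y_k)$, where $P_0$ is the origin. Put
$b_k=y_k-vx_k$, and define the {\sl front} at time $v$ by
\[
\Phi_v(x)=y_k+v(x-x_k)=b_k+vx\qquad(x_k\le x<x_{k+1}).
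\]
The following will hold at time $0$ and after each jump.
\begin{itemize}
\item[(a)] $P_k$ is the last point of a $k$-chain with last slope at
most $v$.
\item[(b)] $b_0\ge b_1\ge b_2\ge\dots$.
\item[(c)] Given the history, the part of $\Pi$ above the front is a
Poisson process of intensity one.
\end{itemize}

Suppose they hold at time $v_0$. Keep the points $P_k$ fixed and
increase $v$. Up to null sets, $(x,v)\mapsto(x,\Phi_v(x))$ is a
bijection from $(0,t)\times(v_0,\infty)$ onto the region above
$\Phi_{v_0}$. Its Jacobian is $x-x_k$ for $x_k<x<x_{k+1}$. So the
preimage of $\Pi$ is a Poisson process with this intensity, and its
point $(x,v)$ with the least $v$ is distributed as the place and time
of the next jump of the particle system. Given this point, $\Pi$ is
still Poisson above $\Phi_v$. If $x_k<x<x_{k+1}$, we move $x_{k+1}$ to
$x$ and set $P_{k+1}=(x,\Phi_v(x))$.

The new segment $P_kP_{k+1}$ has slope $v>v_0$, so (a) is preserved.
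Between jumps, $b_i-b_{i+1}$ has derivative $x_{i+1}-x_i\ge0$, and at
the jump $b_{k+1}$ becomes equal to $b_k$. Hence (b) is preserved. The
jump changes the front only between the old $x_{k+1}$ and $x_{k+2}$,
and by (b) it raises the front there. We discard, without looking at
them, the points of $\Pi$ that are passed over. So (c) is preserved as
well.

By (a), $x_m(v)<t$ implies $M(t,v)\ge m$.
\end{proof}

\section{Lower bound}\label{lower}

In this section $a=5/2$ and $\kappa=0.1318$. The random variables
$G,G_0,G_1,\dots$ are independent, with the gamma density
$\gamma(y)=y^{a-1}e^{-y}/\Gamma(a)$. Thus $\E G=a$ and
$\E G^2=a(a+1)$. We begin with an elementary estimate. Set
\[
w(y,z)=\frac{y^2}{2\gamma(y)\gamma(z)}\int_0^z\gamma(y+z-r)\gamma(r)\,dr,
\qquad W(y,z)=yz(y+z).
\]

\begin{lemma}\label{calc}
For all $y,z>0$ we have $w(y,z)\ge\kappa W(y,z)$.
\end{lemma}

\begin{proof}[{\bf Proof}]
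With $u=y/(y+z)$, the substitution $r\mapsto zr$ gives
$w/W=h(u)/(2\sqrt u)$, where
\[
h(u)=\int_0^1r^{3/2}(1-r+ur)^{3/2}\,dr
=(1-u)^{-5/2}\int_u^1\big(r(1-r)\big)^{3/2}\,dr .
\]
The first expression shows that $h$ is convex. The second gives
$(1-u)h'(u)=\frac52h(u)-u^{3/2}$ and, on putting $r=\sin^2(\varphi/2)$,
\[
h(1/4)=\frac{2}{9\sqrt3}\int_{\pi/3}^{\pi}\sin^4\varphi\,d\varphi
=\frac{\pi}{18\sqrt3}+\frac1{32}=0.13201\dots.
\]
The tangent to $h$ at $1/4$ therefore has slope
$\frac{10}3h(1/4)-\frac16>0.2733$, and its value at $0$ is
$\frac16h(1/4)+\frac1{24}>0.0636$. Since
$0.0636\cdot0.2733>\kappa^2$, we obtain
$h(u)\ge0.0636+0.2733\,u\ge2\kappa\sqrt u$.
\end{proof}

Now consider finitely many particles $\x=(x_0,\dots,x_N)$. The
particles $x_1,\dots,x_N$ obey (\ref{rule}). The particle $x_0$ makes
jumps of length $z$ to the left at rate $\E(G-z)_+\,dz$, independently
of everything else. This is the rate it would have with a left
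neighbour at distance $G$, averaged over $G$. Its displacement is a
compound Poisson process with finite mean. In particular, the system
makes finitely many jumps in finite time.

\begin{lemma}\label{speed}
Start from $x_0(0)=0$ and $x_k(0)=G_1+\dots+G_k$. Then for all
$N\ge1$ and $v>0$
\[
\E\big(x_N(0)-x_N(v)\big)\ge2\kappa a^2(a+1)\,v .
\]
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $F_v(\x)$ be the expectation of $x_N(v)$ when the system starts
from $\x$. This function is nondecreasing in each coordinate, and
adding a number to all coordinates adds the same number to $F_v$. So
$F_v$ is $1$-Lipschitz in the maximum norm. Its partial derivatives
exist almost everywhere, lie in $[0,1]$, and depend only on the gaps
$x_k-x_{k-1}$.

Write $\LL=\LL_0+\dots+\LL_N$ for the generator, where $\LL_k$
accounts for the jumps of $x_k$. The backward equation reads
\[
F_v(\x)=x_N+\int_0^v\LL F_u(\x)\,du .
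\]
By the Lipschitz property,
$|\LL F_u(\x)|\le C+\sum_k(x_k-x_{k-1})^3$, so we may integrate this
equation over the initial distribution. It therefore suffices to show
that $F=F_u$ satisfies
\begin{equation}\label{goal}
-\E\,\LL F(\x)\ge2\kappa a^2(a+1),
\end{equation}
where $\x$ is the random initial configuration.

Introduce two auxiliary positions $x_{-1}=x_0-G_0$ and
$x_{N+1}=x_N+G_{N+1}$, on which $F$ does not depend. Let $\x^{k,y}$ be
obtained from $\x$ by moving $x_k$ to $x_{k-1}+y$. For $0\le k\le N$,
\[
-\E\,\LL_kF(\x)=\E\int_0^{G_k}y\big(F(\x)-F(\x^{k,y})\big)\,dy
=\E\int_0^{G_k}\frac{y^2}2\,\partial_kF(\x^{k,y})\,dy .
\]
In $\x^{k,y}$ the two gaps next to particle $k$ are $y$ and
$z=G_k+G_{k+1}-y$, and the other gaps are unchanged. Taking $y$, $z$
and $r=G_{k+1}\in(0,z)$ as variables of integration, we see that the
last expectation equals $\E\big(w(G_k,G_{k+1})\,\partial_kF(\x)\big)$.
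Put $W_k=W(G_k,G_{k+1})$. As $\partial_kF\ge0$, Lemma~\ref{calc} gives
\begin{equation}\label{current}
-\E\,\LL F(\x)\ge\kappa\,\E\sum_{k=0}^NW_k\,\partial_kF(\x).
\end{equation}

We claim that the right hand side does not depend on $F$. Write
$F=x_0+H(G_1,\dots,G_N)$, where $H$ is Lipschitz, and let $H_k$ be the
partial derivatives of $H$. Then $\partial_kF=H_k-H_{k+1}$, with the
conventions $H_0=1$ and $H_{N+1}=0$. Hence
\begin{equation}\label{abel}
\sum_{k=0}^NW_k\,\partial_kF=W_0+\sum_{k=1}^N(W_k-W_{k-1})H_k .
\end{equation}
Direct differentiation shows that
\[
-\frac{\partial_y\big(W(y,z)\gamma(y)\big)}{\gamma(y)}=Q(y,z)+ay^2,
\]
where $Q(y,z)=W(y,z)-(a+1)yz-a(y^2+z^2)$. Both $W$ and $Q$ are
symmetric. Integration by parts in $G_k$, which produces no boundary
terms, thus yields
\[
\E\big((W_k-W_{k-1})H_k\big)
=\E\Big(H\cdot\big(Q(G_k,G_{k+1})-Q(G_{k-1},G_k)\big)\Big).
\]
The sum of these terms over $k=1,\dots,N$ telescopes to
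\[
\E\big(H\,Q(G_N,G_{N+1})\big)-\E\big(H\,Q(G_0,G_1)\big).
\]
This is zero, because $H$ involves neither $G_0$ nor $G_{N+1}$, and
$\E\,Q(y,G)=-a^2(a+1)$ for every $y$. So the expectation of
(\ref{abel}) is $\E W_0=2a^2(a+1)$, and (\ref{current}) gives
(\ref{goal}).
\end{proof}

\begin{proof}[{\bf Proof} {\rm of the lower bound in Theorem~\ref{main}}]
Fix $\be>\al$ and $a'>a$, and run the system of Lemma~\ref{speed} up
to time $v$. Put $\xi_m=x_{N-m}(0)$ for $0\le m<N$, and
$\xi_N=x_0(v)$. These variables are independent of $\Xi$.

Take the interval that caused the last jump of $x_N$, then the one
that caused the last earlier jump of $x_{N-1}$, and so on. Stop on
reaching $x_0$ or a particle that had not yet jumped. For some
$0\le m\le N$ this gives a string of $m$ intervals in $(\xi_m,x_N(v)]$
that has arrived by time $v$. If $m=0$, then $x_N(v)=\xi_0$.

Let $d_m=(2m/\be)^{3/2}v^{-1/2}$. Let $B_m$ be the event that a string
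of $m$ intervals in $(\xi_m,\xi_m+d_m)$ has arrived by time $v$. By
Lemmas~\ref{embed} and \ref{free}, $\PP(B_m)\le Ce^{-cm}$, with
constants depending only on $\be$. For the index $m$ found above we
have $x_N(v)\ge\xi_m$, and even $x_N(v)\ge\xi_m+d_m$ unless $B_m$
occurs. Consequently
\begin{align*}
x_N(0)-x_N(v)\le{}&\sup_{m\ge0}\,(a'm-d_m)
+\sum_{m=1}^Na'm\,\mathbf 1_{B_m}\\
&+\sum_{m=1}^N\big(x_N(0)-\xi_m-a'm\big)_+ .
\end{align*}

The supremum, taken over real $m$, equals $(a'\be)^3v/54$. The first
sum has expectation bounded independently of $N$ and $v$. For $m<N$
the difference $x_N(0)-\xi_m$ is a sum of $m$ independent copies of
$G$, so the expectations of these terms of the second sum decay
exponentially in $m$. The term $m=N$ contains in addition the
displacement of $x_0$, which is integrable and whose distribution does
not depend on $N$. So for fixed $v$ the expectation of this term tends
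to $0$ as $N\to\infty$. By Lemma~\ref{speed},
\[
2\kappa a^2(a+1)\,v\le\frac{(a'\be)^3}{54}\,v+C,
\]
with $C$ independent of $v$. Let $v\to\infty$, and then $a'\to a$ and
$\be\to\al$. We obtain
\[
\al^3\ge\frac{108\,\kappa\,(a+1)}a=151.2\,\kappa>19.92>2.71^3.\qedhere
\]
\end{proof}

\section{Geometric lemmas}\label{geom}

The intensity $\la$ is now arbitrary. We study the numbers
\begin{equation}\label{gk}
g_k=\iiint\PP\big(V_k(t,y)<v\big)\,e^{-t-v}\,dt\,dy\,dv
=\E\int e^{-t_q-V_k(q)}\,dq .
\end{equation}
By (\ref{area}), $0<g_k\le g_0=1$.

They can also be expressed through lines. Let $\ell$ be the line
$y=vt-b$ with $b,v>0$. Write $\ell(t)$ for its point with abscissa
$t$, and put $d\ell=db\,dv$. Among the $k$-chains with last slope less
than $v$, take one whose ray meets $\ell$ first, and let
$\tau_k=\tau_k(\ell)$ be the abscissa of the meeting point. Such a
chain lies above $\ell$, and deleting its last point moves the meeting
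point to the left. So, almost surely, $b/v=\tau_0<\tau_1<\dots$, and
\begin{equation}\label{equiv}
V_k(\ell(t))<v\quad\mbox{if and only if}\quad\tau_k(\ell)<t .
\end{equation}
It follows that $g_k=\E\int e^{-v-\tau_k}\,d\ell$. For $k\ge1$ we
define a measure $\nu_k$ on $(0,\infty)$, of total mass $g_k$, by
\[
\int\phi\,d\nu_k=\E\int\phi(\tau_k-\tau_{k-1})\,e^{-v-\tau_k}\,d\ell .
\]

The first lemma links $g_k$ to $\al$.

\begin{lemma}\label{link}
We have
\[
\liminf_{k\to\infty}\frac{\log g_k}k\ge-\frac3\al\sqrt[3]{\frac2\la}\,.
\]
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $0<\be<\al$ and $r=\sqrt[3]{2/\la}\;k/\be$. The lines with $v$ and
$b/v$ in $[r,r+1]$ form a set of measure at least $r$. For such a
line, the triangle with vertices $(0,0)$, $\ell(\tau_0)$,
$\ell(\tau_0+r)$ has area $br/2\ge r^3/2=k^3/(\la\be^3)$. By
(\ref{poisson}), $\PP(\tau_k\le2r+1)\ge1/2$ for large $k$. So
$g_k\ge\frac r2e^{-3r-2}$, and we let $\be\to\al$.
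\end{proof}

Next comes the exact identity.

\begin{lemma}\label{identity}
For every $k\ge1$,
\[
g_k=\la g_{k-1}-\la\int\Big(1+x+\frac{x^2}2\Big)\,d\nu_k(x).
\]
\end{lemma}

\begin{proof}[{\bf Proof}]
Fix $q$. If $V_k(q)<\infty$, then almost surely all chains attaining
$V_k(q)$ have the same last point $p\in\Pi$. Let $\ell$ be the line
$pq$ and $v$ its slope. The point $p$ is characterized by
\[
t_p<t_q,\qquad V_{k-1}(p)<v,\qquad V_k(q)\ge v .
\]
These conditions force $b,v>0$. They are not affected by deleting $p$
from $\Pi$, since a chain showing that $V_k(q)<v$ lies strictly above
$\ell$. So (\ref{gk}), Mecke's formula and (\ref{equiv}) give
\[
g_k=\la\iint\PP\big(\tau_{k-1}(\ell)<t_p<t_q\le\tau_k(\ell)\big)\,
e^{-t_q-v}\,dp\,dq .
\]
Here $dp\,dq=(t_q-t_p)\,dt_p\,dt_q\,d\ell$. With
$x=\tau_k-\tau_{k-1}$, the integral over $t_p$ and $t_q$ is
\[
\int_{\tau_{k-1}}^{\tau_k}\frac{(t-\tau_{k-1})^2}2\,e^{-t}\,dt
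=e^{-\tau_{k-1}}-\Big(1+x+\frac{x^2}2\Big)e^{-\tau_k}.
\]
Take expectations and integrate against $e^{-v}\,d\ell$.
\end{proof}

To use the identity we must show that $\nu_k$ is not concentrated near
$0$. We do this by cutting an optimal chain at one of its points.

\begin{lemma}\label{cut}
Let $j\ge0$ and $k\ge1$, and let $\phi\ge0$ be nonincreasing. Then
\[
\int\phi\,d\nu_{j+k+1}\le\la g_j\int\phi\,d\nu_k .
\]
In particular, $g_{j+k+1}\le\la g_jg_k$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Put $m=j+k+1$. Fix $\ell$, and let $q_1,\dots,q_m$ be a chain attaining
$\tau_m$. Set $p=q_{j+1}$ and $f=(p,V_j(p))$. Then $p$ lies above
$\ell$, and $V_j(p)\le s_{j+1}<v$. Define $\tau_i^f$ like $\tau_i$,
but with chains from $f$.

Since $q_{j+2},\dots,q_m$ is a $k$-chain from $f$, we have
$\tau_k^f\le\tau_m$. Conversely, a $j$-chain attaining $V_j(p)$,
followed by $p$ and by any $i$-chain from $f$, is a $(j+1+i)$-chain
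with the same ray as that $i$-chain. Hence $\tau_m=\tau_k^f$ and
$\tau_{m-1}\le\tau_{k-1}^f$. As $\phi$ is nonincreasing,
\[
\phi(\tau_m-\tau_{m-1})\,e^{-v-\tau_m}\le
\sum_p\phi(\tau_k^f-\tau_{k-1}^f)\,e^{-v-\tau_k^f},
\]
where the sum runs over all $p\in\Pi$ above $\ell$ with $V_j(p)<v$,
and $f=(p,V_j(p))$.

Integrate over $\ell$ and apply Mecke's formula. The slope $V_j(p)$
depends on the points to the left of $p$, while chains from $f$ use
points to the right of $p$. The map taking $f$ to $o$ subtracts $t_p$
from abscissas and $V_j(p)$ from slopes, and it preserves $d\ell$. So
the right hand side contributes
\[
\la\int\E\,e^{-t_p-V_j(p)}\,dp\;\int\phi\,d\nu_k
=\la g_j\int\phi\,d\nu_k .\qedhere
\]
\end{proof}

Finally, the measure $\nu_2$ can be estimated directly.

\begin{lemma}\label{two}
The measure $\nu_2$ has a density that is at most
\[
\la^2\,\frac{1+4\la}{1+10\la}\,e^{-x}.
\]
\end{lemma}

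\begin{proof}[{\bf Proof}]
We first compute $u_n=\PP(L_n\le1)$. Two points of $T$ fail to form a
convex chain exactly when one of them lies in the triangle spanned by
the other, $p_0$ and $p_2$. So $L_n\le1$ means that the $n$ triangles
of this kind are nested. The relative area of one such triangle has
density $2(1-r)$ on $[0,1]$. Conditioning on the largest triangle gives
\[
u_n=n\,u_{n-1}\int_0^12(1-r)r^{n-1}\,dr=\frac{2u_{n-1}}{n+1}.
\]
Thus $u_1=1$, $u_2=2/3$, $u_3=1/3$, and $0\le u_n-u_{n+1}\le1/3$ for
all $n$. Let $U(A)=\PP(L(A)\le1)=\E u_N$, where $N$ is Poisson with
mean $A$. Then $U+U'=\E u_{N+1}$, and so
\begin{equation}\label{third}
-(U'+U'')=\E(u_{N+1}-u_{N+2})\le\frac13 .
\end{equation}

Fix $\ell$ and put $\rho=\la b/2$. The triangle spanned by the origin
and the part of $\ell$ over an interval of length $x$ contains on
average $\rho x$ points of $\Pi$. For $\tau_0<s<t$, the event
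$\{\tau_1>s,\ \tau_2>t\}$ says that the triangle over $[\tau_0,s]$ is
empty and the triangle over $[s,t]$ contains no convex chain of two
points from the origin to $\ell(t)$. Its probability is
\[
e^{-\rho(s-\tau_0)}\,U\big(\rho(t-s)\big).
\]
Differentiating in $s$ and $t$, we find that $\tau_1-\tau_0$ and
$\tau_2-\tau_1$ are independent. The first is exponential with rate
$\rho$, and by (\ref{third}) the second has density at most $\rho/3$.
Hence the density of $\nu_2$ at $x$ is at most $e^{-x}$ times
\[
\int e^{-v-\tau_0}\,\frac\rho{1+\rho}\cdot\frac\rho3\,d\ell
=\la^2\int_0^\infty\!\!\int_0^\infty
\frac1{1+\la rv/2}\cdot\frac{r^2v^3e^{-r-v}}{12}\,dr\,dv ,
\]
where we substituted $b=rv$. The last factor is a probability density.
Under it, $Z=\la rv/2$ has $\E Z=6\la$ and $\E Z^2=60\la^2$. By the
Cauchy--Schwarz inequality,
\[
\E\frac1{1+Z}=1-\E\frac Z{1+Z}\le1-\frac{(\E Z)^2}{\E Z+\E Z^2}
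=\frac{1+4\la}{1+10\la}.\qedhere
\]
\end{proof}

\section{Upper bound}\label{upper}

The four lemmas of the previous section now combine into a linear
recursion.

\begin{proof}[{\bf Proof} {\rm of the upper bound in Theorem~\ref{main}}]
Choose $\la=1/12$ and $\phi(x)=(4-x-x^2/2)_+$. This function is
nonincreasing and vanishes for $x\ge2$. By Lemma~\ref{two},
\[
\int\phi\,d\nu_2\le\frac8{11}\,\la^2\int_0^2\phi(x)e^{-x}\,dx
=\frac8{11}\,(2+4e^{-2})\,\la^2<1.85\,\la^2 .
\]
Since $1+x+x^2/2\ge5-\phi(x)$, Lemma~\ref{identity} and then
Lemma~\ref{cut} give, for $k\ge3$,
\[
(1+5\la)\,g_k\le\la g_{k-1}+\la\int\phi\,d\nu_k
\le\la g_{k-1}+1.85\,\la^4g_{k-3}.
\]
For the numbers $h_k=12^kg_k$ this reads
\[
17h_k\le12h_{k-1}+1.85\,h_{k-3}.
\]
Now $17(6/7)^3-12(6/7)^2=648/343>1.85$. By induction
$h_k\le C(6/7)^k$, that is, $g_k\le C\,14^{-k}$. Lemma~\ref{link}
yields $\log14\le3\sqrt[3]{24}/\al$, and so
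\[
\al\le\frac{3\sqrt[3]{24}}{\log14}=3.279\dots.\qedhere
\]
\end{proof}

\noindent{\bf Remark.} Dropping the integral in Lemma~\ref{identity}
leaves $g_k\le\la^k$. With $\la=e^{-3}$ this gives back the bound
$\al\le\sqrt[3]2\,e$ of \cite{AB}.

\section{Rate of convergence}\label{conv}

The upper estimate in Theorem~\ref{rate} is a form of the
concatenation argument of \cite{AB}, arranged so that each triangle
holds exactly $n$ points. For the lower estimate we combine
concentration with the submultiplicativity of a generating function.
This idea is taken from Alexander's work \cite{Al} on first-passage
percolation.

\begin{proof}[{\bf Proof} {\rm of Theorem~\ref{rate}}]
We start with the upper estimate. Let $\la=1$, and let $\ell$ be the
line of slope $v=2(n+1)$ through $(1,0)$. The triangle with vertices
$(0,0)$, $(1,0)$, $\ell(t)$ has area $(n+1)(t-1)$. Increase $t$ until
this triangle contains $n+1$ points of $\Pi$. Then $\E t=2$, and the
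$n$ interior points are independent and uniform in the triangle. Take
a longest convex chain among them.

The points to the right of $\ell(t)$ have not been examined. So we can
repeat the construction independently from the flag $(\ell(t),v)$,
after moving that flag to $o$. After $m$ rounds the selected points
form one chain, with last slope at most $2(n+1)m$. By the law of large
numbers it has $(\E L_n+o(1))m$ points, with abscissas at most
$(2+o(1))m$. Lemma~\ref{free} forces
\[
\E L_n\le\frac\al2\,\sqrt[3]{2^2\cdot2(n+1)}=\al\sqrt[3]{n+1}.
\]

We turn to the lower estimate. Let $k$ be large, and set
\[
\Delta=\sqrt{k\log k},\qquad\theta=\frac\Delta k,\qquad
\la=\frac{54}{(\al\theta)^3}.
\]
The right hand side in Lemma~\ref{link} is then $-\theta$. By
Lemma~\ref{cut}, $\la g_{m(k+1)-1}\le(\la g_k)^m$ for all $m\ge1$.
Letting $m\to\infty$ with $k$ and $\la$ fixed, we get
\begin{equation}\label{fekete}
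\la g_k\ge e^{-\theta(k+1)}.
\end{equation}

On the other hand, if $t+v=\theta x$ in (\ref{gk}), then the area $A$
in (\ref{area}) satisfies $\la A\le\la(\theta x)^3/54=x^3/\al^3$. The
triples $(t,y,v)$ with $t>0$, $0<y<vt$ and $t+v\le\theta x$ fill a
volume $(\theta x)^4/24$. Hence
\[
\la g_k\le\frac{9\theta}{\al^3}\int_0^\infty
x^3e^{-\theta x}\,\PP\big(L(x^3/\al^3)\ge k\big)\,dx .
\]
As $\theta\le1$ and $\al^3>9$, comparison with (\ref{fekete}) gives
\begin{equation}\label{mass}
\int_0^\infty x^3\,k^{(k-x)/\Delta}\;
\PP\big(L(x^3/\al^3)\ge k\big)\,dx\ge\frac1e .
\end{equation}

Let $K$ be a large constant. The range $x>k+K\Delta$ contributes
$O(k^{4-K})$ to (\ref{mass}). On the remaining range we return to a
fixed number of points. Write $\Lambda(x)=L_{\lceil x^3/\al^3\rceil}$.
The Chernoff bound for the Poisson distribution gives
\[
\PP\big(L(x^3/\al^3)\ge k\big)\le
\PP\big(\Lambda(x+\Delta)\ge k\big)+e^{-c\Delta^3}.
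\]
The last term contributes $o(1)$, because
$k^{(k-x)/\Delta}\le e^\Delta$.

By the upper estimate, already proved,
$\E\Lambda(x+\Delta)\le x+2\Delta$. So for $x=k-u\Delta>0$ with
$u\ge K$, inequality (\ref{conc}) gives
$\PP(\Lambda(x+\Delta)\ge k)\le Ck^{-cu^2}$, with absolute constants.
The range $x<k-K\Delta$ therefore contributes at most
$Ck^4\sup_{u\ge K}k^{u-cu^2}+o(1)$, which tends to $0$ if $K$ is large
enough.

Thus the range $|x-k|\le K\Delta$ contributes at least $1/e-o(1)$. By
monotonicity, for large $k$,
\[
\PP\big(\Lambda(k+(K+1)\Delta)\ge k\big)\ge k^{-K-4}.
\]
By (\ref{conc}) this implies $\E\Lambda(k+(K+1)\Delta)\ge k-C\Delta$.
Given a large $n$, take the largest $k$ with
$k+(K+1)\Delta\le\al\sqrt[3]n$. Then
\[
\E L_n\ge k-C\Delta\ge\al\sqrt[3]n-C'n^{1/6}\sqrt{\log n}.
\]
Increasing $C'$ takes care of the remaining $n\ge2$.
\end{proof}

\section{Concluding remarks}\label{remarks}

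Whether $\al=3$ is left open. Our lower bound keeps only one endpoint
for each length of chain, and our upper bound examines only the last
two points of an optimal chain. We do not expect either to be sharp.

By Theorem~\ref{rate}, $\al=\sup_n\E L_n/\sqrt[3]{n+1}$. So a single
$n$ with $\E L_n>3\sqrt[3]{n+1}$ would refute the conjecture. The
simulations in \cite{AB} give $\E L_n\approx70.3$ for $n=25^3$ and
$\E L_n\approx297.6$ for $n=100^3$. Neither value passes this
threshold. Between them, however, the mean grows by about $3.03$ per
unit of $\sqrt[3]n$. This hints that $\al$ may be slightly larger than
$3$, but it is only numerical evidence.

\end{document}
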